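\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\mC}{\mathsf{mC}}
\newcommand{\dr}[1]{\langle #1\rangle}
\newcommand{\first}{\mathrm{first}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}

\title{Eliminating Negations via Duplex Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic problem in circuit complexity is to determine how much negations can help in computing a monotone function. Forty years of work have produced ever larger gaps between monotone and general circuits. It has been unclear whether the gap for functions of $n$ variables can be nearly maximal, that is, $2^{(1-o(1))n}$.

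We show that it cannot. If a monotone function has a circuit of size $s$, then it has a monotone circuit of size $(3/2)^{n/2+o(n)}\cdot s$, where $\sqrt{3/2}<1.225$. The same construction gives \emph{every} monotone function a monotone real circuit of size $(3/2)^{n/2+o(n)}$. This is the square root of the previous bound of Applebaum, Beimel, Nir, Peter, and Pitassi. It also gives computational secret-sharing schemes of this size for all access structures, assuming subexponentially secure one-way functions.

The main idea is that a circuit can simulate two messages, sent simultaneously in opposite directions, at the price of one. This makes the players err on some inputs. We use a convexity argument in the style of Behrend to order the errors, so that each is repaired by an earlier gate. We also show that no black-box construction can reduce the base of the exponent below $2/\sqrt3>1.154$.
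\end{abstract}

\tableofcontents

\section{Introduction}

Every monotone Boolean function can be computed without negations, but doing so may be expensive. Let $\Cs(f)$ and $\mC(f)$ denote the circuit size and the monotone circuit size of a monotone function $f:\B^n\to\B$. Razborov~\cite{Raz85} proved that the ratio $\mC(f)/\Cs(f)$ can be super-polynomial, and Tardos~\cite{Tar88} proved that it can be $2^{n^{\Omega(1)}}$. A recent result of Sheshadri~\cite{She26} gives a ratio of $2^{\Omega(\sqrt n)}$. Determining the largest possible gap is a long-standing problem (see, e.g., \cite{CO23}).

Much less is known from above. Every monotone function has a monotone circuit of size $2^n/n^{\Theta(1)}$, and by counting, most of them need this size~\cite{Pip78}. To our knowledge, no bound of the form $2^{(1-\Omega(1))n}$ has been stated even for the monotone functions in $\mathbf{P}$. This leaves the following possibility.

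\begin{question}\label{q:main}
Is there a monotone function that has polynomial-size circuits, but requires monotone circuits of size $2^{(1-o(1))n}$?
\end{question}

Related models make a positive answer look plausible. There are explicit functions that require monotone formulas of size $2^{\Omega(n)}$~\cite{PR17}, and explicit multilinear polynomials that require monotone arithmetic circuits of size $2^{(1-o(1))n}$~\cite{GS12}.

In this work we answer Question~\ref{q:main} in the negative. We first review the relevant background, and then describe our results.

\paragraph{Slice functions.}
A $k$-slice function rejects all inputs of weight below $k$ and accepts all inputs of weight above $k$. Berkowitz~\cite{Ber82} showed that negations save at most a polynomial for such functions. His proof pushes the negations to the inputs, and replaces each negated variable by a monotone function that agrees with it on inputs of weight $k$. The argument relies on the minimal accepted inputs and the maximal rejected inputs having almost the same weight.

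\paragraph{Monotone real circuits.}
A monotone real circuit may use any non-decreasing function of two real variables as a gate. Pudl\'ak~\cite{Pud97} introduced this model in order to prove lower bounds for cutting-planes proofs. Counting arguments do not apply to it: Rosenbloom~\cite{Ros97} showed that all slice functions have monotone real circuits of linear size. The worst-case complexity of a monotone function in this model is therefore a problem in its own right.

\paragraph{Previous work on general upper bounds.}
The progress on the latter problem came from secret sharing. Following Liu and Vaikuntanathan~\cite{LV18}, several works reduced general monotone functions to slice functions, and this led to the schemes of size $(3/2)^{n+o(n)}$ of Applebaum and Nir~\cite{ABNP20,AN21}. Applebaum, Beimel, Nir, Peter, and Pitassi~\cite{ABNPP22} used these reductions to give every monotone function a monotone real circuit, and even a formula, of size $(3/2)^{n+o(n)}$. This is the best previous bound that we know of for monotone real circuits. Recently, Nir~\cite{Nir26} improved the size of secret-sharing schemes to $2^{0.496n+o(n)}$. His construction is based on linear algebra and does not yield monotone circuits.

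\subsection{Our results}

\subsubsection{Upper bounds}

Our first result extends the theorem of Berkowitz to all monotone functions, at a cost that is exponentially smaller than the trivial one.

\begin{theorem}\label{thm:boolean}
Every monotone function $f:\B^n\to\B$ satisfies
\[
\mC(f)\le(3/2)^{n/2}\cdot2^{O(n^{2/3})}\cdot\Cs(f).
\]
\end{theorem}

Note that $(3/2)^{n/2}<2^{0.2925n}$. Thus, a monotone lower bound of $2^{\gamma n}$ for \emph{any} monotone function implies a lower bound of $2^{(\gamma-0.2925-o(1))n}$ on general circuits for the same function. In particular, proving an explicit monotone lower bound of $1.23^n$ is at least as hard as proving an explicit exponential lower bound for general circuits.

For monotone real circuits, the factor $\Cs(f)$ is not needed.

\begin{theorem}\label{thm:real}
Every monotone function $f:\B^n\to\B$ has a monotone real circuit of size $(3/2)^{n/2}\cdot2^{O(n^{2/3})}$.
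\end{theorem}

This halves the exponent of~\cite{ABNPP22} for circuits (we do not improve their bound for formulas). It also limits the lower bounds that monotone real interpolation can prove for cutting planes. Our third result concerns secret sharing (see Theorem~\ref{thm:ss} for the formal statement).

\begin{theorem}[informal]\label{thm:ss-informal}
If there are subexponentially secure one-way functions, then every access structure on $n$ parties has a computational secret-sharing scheme of total size $(3/2)^{n/2+o(n)}$.
\end{theorem}

This is smaller than the scheme of~\cite{Nir26}, which is however unconditionally secure. Much shorter shares are known under stronger assumptions such as RSA~\cite{ABIKLV23}.

\subsubsection{Limits of black-box constructions}

The three theorems above follow from a single monotone circuit, which does not depend on $f$ and accesses $f$ through oracle gates. We call such a circuit a \emph{simulation} (see Definition~\ref{def:simulation}). A simulation is \emph{non-adaptive} if no oracle gate depends on another oracle gate.

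\begin{theorem}\label{thm:limits}
Every non-adaptive simulation on $n$ variables has at least $(3/2)^n$ oracle gates. If $n$ is divisible by $6$, then every simulation on $n$ variables has at least $(2/\sqrt3)^n/(2n)$ oracle gates.
\end{theorem}

Hence, adaptivity is necessary for our bounds, and the best base for a simulation is between $1.154$ and $1.225$. We do not determine it exactly. We also stress that Theorem~\ref{thm:limits} is only about simulations, and does not lower bound the monotone complexity of any particular function.

\subsection{Our techniques}

We describe the construction in terms of the monotone Karchmer--Wigderson game~\cite{KW90} and its dag-like version, which captures monotone circuit size~\cite{Raz95,Sok17}. The formal proof builds the circuit directly. We view strings as sets. Alice gets $x\in f^{-1}(1)$, Bob gets $y\in f^{-1}(0)$, and they look for an element of $x\setminus y$.

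\paragraph{Sandwiches.}
The players pretend that $x\subseteq y$, and try to agree on a set $z$ with $x\subseteq z\subseteq y$. Alice ends up with some $z^A\supseteq x$, and Bob ends up with some $z^B\subseteq y$. By monotonicity, $f(z^A)=1$ and $f(z^B)=0$. A non-monotone circuit for $f$ therefore lets them find a coordinate on which $z^A$ and $z^B$ differ. If the agreement was run separately on short blocks, then this coordinate lies in a block where the containment fails, and they can afford to exchange that block in full.

Agreeing on $z$ costs about $\log(3/2)$ bits per coordinate. The protocol that achieves this is a restatement of the covering and hashing steps of~\cite{ABNP20,AN21}. Combined with the idea of Berkowitz, it already gives Theorem~\ref{thm:boolean} with $(3/2)^n$ in place of $(3/2)^{n/2}$. Our main contribution is the square root.

\paragraph{Two messages at the price of one.}
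We run the protocol on half of each block, and run its mirror image on the other half. Now, in each round Alice sends a message $\varphi$ while Bob sends a message $\psi$ of the same length. (A split into two dual halves also appears in~\cite{Nir26}, where it is used in a different way.) We let a node of the dag record essentially only the sum $\varphi+\psi$. Each player knows one summand, and can therefore recover the other.

The difficulty is that the node now contains pairs of inputs that do not belong there. Alice may hold $\varphi$ and Bob may hold $\psi'$, where $\varphi+\psi=\varphi'+\psi'$. Then both decode incorrectly, and may disagree even though the containment holds. Once they notice this, they can move to the correct node, but such moves may create cycles.

We avoid the cycles by viewing the messages as integer vectors, and recording the distance $\|\varphi-\psi\|$ as well. By strict convexity, a misplaced pair $(\varphi,\psi')$ is always at a smaller distance than the recorded one. Hence, every repair makes progress. This use of convexity goes back to Behrend~\cite{Beh46}. Alon, Moitra, and Sudakov~\cite{AMS12} used it to decompose nearly complete graphs into large induced matchings, with an application to shared communication channels. We need an ordered decomposition of a complete bipartite graph, in the spirit of the ordered Ruzsa--Szemer\'edi graphs of Behnezhad and Ghafari~\cite{BG24}.

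\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} contains the definitions. We construct the simulation in Section~\ref{sec:simulation}, derive the three upper bounds in Section~\ref{sec:applications}, and prove Theorem~\ref{thm:limits} in Section~\ref{sec:limits}. We close with open questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We identify a string $x\in\B^n$ with a subset of $[n]$, so $x\le y$ and $x\subseteq y$ mean the same thing. The complement of $x$ is denoted $\bar x$.

\subsection{Circuits}

A \emph{circuit} consists of inputs, constants, NOT gates, and AND and OR gates of fan-in two. It is \emph{monotone} if it has no NOT gates. Its \emph{size} is the number of its nodes, inputs included. An empty AND is the constant $1$, and an empty OR is the constant $0$. In a \emph{monotone real circuit}, each gate computes a non-decreasing function $\mathbb{R}^2\to\mathbb{R}$. Such a circuit computes $f$ if it outputs $f(x)$ on every $x\in\B^n$.

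\subsection{Monotone extensions and simulations}

The \emph{dual-rail encoding} of $z\in\B^n$ is $\dr z=(z,\bar z)\in\B^{2n}$. Observe that $\dr z\le\dr{z'}$ holds only if $z=z'$.

\begin{definition}
A \emph{monotone extension} of $f:\B^n\to\B$ is a monotone function $F:\B^{2n}\to\B$ such that $F(\dr z)=f(z)$ for every $z$.
\end{definition}

We will use two particular monotone extensions of $f$. The \emph{minimal} one accepts $I$ if and only if $I\ge\dr z$ for some $z\in f^{-1}(1)$. The \emph{maximal} one rejects $I$ if and only if $I\le\dr z$ for some $z\in f^{-1}(0)$. The following standard fact is proved by computing each gate together with its negation, using De Morgan's laws.

\begin{fact}\label{fact:dual-rail}
Every $f$ has a monotone extension that is computed, from its $2n$ inputs, by $O(\Cs(f))$ AND and OR gates.
\end{fact}

\begin{definition}\label{def:simulation}
Let $\Gamma$ be a monotone circuit on $n$ variables that may also contain \emph{oracle gates}, each with $2n$ ordered inputs. We denote by $\Gamma^F$ the circuit in which every oracle gate computes $F$. We say that $\Gamma$ is a \emph{simulation} if $\Gamma^F$ computes $f$ for every monotone $f:\B^n\to\B$ and every monotone extension $F$ of $f$. It is \emph{non-adaptive} if no path leads from one oracle gate to another.
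\end{definition}

\subsection{Duplex protocols}

In a \emph{duplex protocol} with \emph{lengths} $L_1,\dots,L_R\ge1$, Alice holds $u\in\B^b$ and Bob holds $v\in\B^b$. In round $j$, Alice sends $\varphi_j\in\B^{L_j}$, which is a function of $u,\psi_1,\dots,\psi_{j-1}$. At the same time, Bob sends $\psi_j\in\B^{L_j}$, which is a function of $v,\varphi_1,\dots,\varphi_{j-1}$. At the end, each player outputs a string in $\B^b$ that depends on their input and on the messages they received. We require all these functions to be defined on \emph{every} sequence of received messages.

\begin{definition}\label{def:protocol}
A duplex protocol is a \emph{sandwich protocol} if it satisfies the following conditions:
\begin{itemize}
\item Whatever messages the players receive, Alice's output contains $u$ and Bob's output is contained in $v$.
\item If $u\subseteq v$ and both players follow the protocol, then their outputs are equal.
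\end{itemize}
\end{definition}

\section{The simulation theorem}\label{sec:simulation}

This section proves the following theorem, from which all our upper bounds are derived.

\begin{theorem}\label{thm:simulation}
For every $n$, there is a simulation on $n$ variables of size $(3/2)^{n/2}\cdot2^{O(n^{2/3})}$.
\end{theorem}

In Section~\ref{sec:lists}, we define the combinatorial object behind the construction, and deduce the theorem from three lemmas. The lemmas are proved in Sections~\ref{sec:protocol}, \ref{sec:duplex}, and~\ref{sec:circuit}.

\subsection{Proof of the theorem from lemmas}\label{sec:lists}

We need an ordered list of rectangles, in each of which both players propose a sandwich. A pair of inputs may belong to many rectangles, and the proposals are required to agree only in the first of them.

\begin{definition}\label{def:list}
A \emph{sandwich list} of size $M$ on $\B^b$ consists of $M$ \emph{cells}. Cell $c\in[M]$ consists of sets $U_c,V_c\subseteq\B^b$ and maps $\alpha_c:U_c\to\B^b$ and $\beta_c:V_c\to\B^b$. We require the following:
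\begin{itemize}
\item $u\subseteq\alpha_c(u)$ for every $u\in U_c$, and $\beta_c(v)\subseteq v$ for every $v\in V_c$.
\item For all $u\subseteq v$, there is a cell $c$ with $(u,v)\in U_c\times V_c$. The smallest such $c$, denoted $\first(u,v)$, satisfies $\alpha_c(u)=\beta_c(v)$.
\end{itemize}
\end{definition}

The first lemma provides a protocol. The second turns it into a list while paying for only one direction of communication, and the third turns the list into a circuit.

\begin{lemma}\label{lem:protocol}
For every $b$ divisible by $6$, there is a two-round sandwich protocol on $\B^b$ whose lengths satisfy $L_1+L_2\le\frac b2\cdot\log\frac32+O(\log b)$.
\end{lemma}

\begin{lemma}\label{lem:duplex}
If there is a sandwich protocol on $\B^b$ with lengths $L_1,\dots,L_R$, then there is a sandwich list on $\B^b$ of size at most $\prod_{j=1}^R2^{L_j+O(\sqrt{L_j})}$.
\end{lemma}

\begin{lemma}\label{lem:circuit}
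If there is a sandwich list of size $M$ on $\B^b$, then for every $m$ there is a simulation on $mb$ variables of size $O(mb\cdot4^b\cdot M^m)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Let $b=6\lceil n^{2/3}\rceil$ and $m=\lceil n/b\rceil$. Lemmas~\ref{lem:protocol} and~\ref{lem:duplex} give a sandwich list on $\B^b$ of size $M\le(3/2)^{b/2}\cdot2^{O(\sqrt b)}$. Since $n\le mb<n+b$ and $m\sqrt b=O(n^{2/3})$, Lemma~\ref{lem:circuit} gives a simulation on $mb$ variables of size
\[
(3/2)^{mb/2}\cdot2^{O(b+m\sqrt b)}=(3/2)^{n/2}\cdot2^{O(n^{2/3})}.
\]
To obtain a simulation on $n$ variables, set the last $mb-n$ variables to $0$, and remove the two corresponding inputs per variable from every oracle gate. This is valid because a monotone extension of $f$ remains a monotone extension when we add dummy variables to $f$ and ignore their encodings.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:protocol}}\label{sec:protocol}

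Let $b=6r$ and $h=3r$. We start with two standard probabilistic constructions.

\begin{claim}\label{clm:cover}
There is a family $\cS$ of $O(r^3)\cdot(3/2)^h\cdot2^{-r}$ subsets of $[h]$ such that every $v\subseteq[h]$ contains a set $S\in\cS$ with $|v\setminus S|\le r$.
\end{claim}

\begin{proof}
We put the empty set in $\cS$, which handles all $v$ with $|v|\le r$. Suppose that $|v|=s+r$ for some $1\le s\le2r$. A uniformly random $s$-subset of $[h]$ is contained in $v$ with probability
\[
p_s=\binom{s+r}{s}\Big/\binom{3r}{s}.
\]
The ratio $p_{s+1}/p_s=(s+r+1)/(3r-s)$ is at most $1$ exactly when $s<r$, so $p_s\ge p_r$. We have $\binom{2r}{r}\ge4^r/(2r+1)$. The binomial expansion of $(1+\frac12)^{3r}$ shows that
\begin{equation}\label{eq:binomial}
\binom{3r}{r}\le2^r\cdot(3/2)^{3r}=(27/4)^r.
\end{equation}
Therefore, $1/p_s\le K$, where $K=(2r+1)\cdot(3/2)^h\cdot2^{-r}$.

If we draw $\lceil hK\rceil$ random $s$-subsets, then a fixed $v$ of size $s+r$ contains none of them with probability at most $e^{-h}<2^{-h}$. By the union bound, some choice of the subsets works for all such $v$. We add these subsets to $\cS$ for each of the $2r$ values of $s$.
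\end{proof}

\begin{claim}\label{clm:hash}
There are maps $H_1,\dots,H_{h+1}:\B^h\to\B^{r+1}$ such that for every $D\subseteq[h]$ with $|D|\le r$, one of the maps is injective on the subsets of $D$.
\end{claim}

\begin{proof}
Choose independent random $\mathbb{F}_2$-linear maps. The subsets of $D$ form a subspace with fewer than $2^r$ non-zero vectors, so each map fails to be injective on it with probability less than $1/2$. All the maps fail with probability less than $2^{-h-1}$, and there are at most $2^h$ sets $D$.
\end{proof}

\paragraph{The protocol on one half.}
Consider a \emph{leader} who holds $v\subseteq[h]$ and a \emph{follower} who holds $u\subseteq[h]$. They proceed as follows:
\begin{enumerate}
\item The leader picks $S\in\cS$ with $S\subseteq v$ and $|v\setminus S|\le r$, and an index $j$ such that $H_j$ is injective on the subsets of $v\setminus S$. The leader sends $(S,j)$.
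\item The follower replies with $H_j(u\setminus S)$ and outputs $u\cup S$. A message that does not encode a valid pair is treated as $(\emptyset,1)$.
\item The leader finds the unique $u'\subseteq v\setminus S$ such that $H_j(u')$ equals the reply, and outputs $S\cup u'$. If there is no such set, the leader outputs $S$.
\end{enumerate}
The follower's output always contains $u$, and the leader's output is always contained in $v$. If $u\subseteq v$, then $u'=u\setminus S$, and the outputs are equal. The two messages have lengths
\[
L_1=h\cdot\log\tfrac32-r+O(\log b)\qquad\text{and}\qquad L_2=r+1.
\]

\paragraph{The duplex protocol.}
Split the inputs into halves $u=(u_1,u_2)$ and $v=(v_1,v_2)$. On the first half, Bob leads with $v_1$ and Alice follows with $u_1$. On the second half, Alice leads with $\bar u_2$, Bob follows with $\bar v_2$, and both complement their outputs. Complementation reverses containment, so both halves satisfy the conditions of Definition~\ref{def:protocol}.

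The two leader messages are sent in the first round, and the two replies are sent in the second round. The lengths are thus $L_1$ and $L_2$, and their sum is $\frac b2\cdot\log\frac32+O(\log b)$, as required.\qed

\subsection{Proof of Lemma~\ref{lem:duplex}}\label{sec:duplex}

Our plan is to give every pair of simultaneous messages a label that is barely longer than one message. We use the following labeling.

\begin{proposition}\label{prop:behrend}
For every $L\ge1$, there are a totally ordered set $\Lambda$ of size $2^{L+O(\sqrt L)}$ and a map $\lambda:\B^L\times\B^L\to\Lambda$ with the following property. If two distinct pairs $(\varphi,\psi)$ and $(\varphi',\psi')$ have the same label $\ell$, then $\lambda(\varphi,\psi')<\ell$.
\end{proposition}

\begin{proof}
Let $d=\lceil\sqrt L\rceil$ and $q=2^d$. Since $d^2\ge L$, we may view strings in $\B^L$ as distinct vectors in $\{0,\dots,q-1\}^d\subseteq\mathbb{Z}^d$. Define
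\[
\lambda(\varphi,\psi)=\bigl(\|\varphi-\psi\|^2,\ \varphi+\psi\bigr),
\]
where $\|\cdot\|$ is the Euclidean norm. We order the labels by their first component, and break ties arbitrarily. The number of labels is at most $dq^2\cdot(2q)^d=2^{L+O(\sqrt L)}$.

Suppose that two distinct pairs have the label $(\rho,\sigma)$, and let $\delta=\varphi-\psi$ and $\delta'=\varphi'-\psi'$. A pair is determined by its sum and its difference, so $\delta\ne\delta'$. We have $\varphi=(\sigma+\delta)/2$ and $\psi'=(\sigma-\delta')/2$. By the parallelogram law,
\[
\|\varphi-\psi'\|^2=\Bigl\|\frac{\delta+\delta'}{2}\Bigr\|^2=\rho-\Bigl\|\frac{\delta-\delta'}{2}\Bigr\|^2<\rho.\qedhere
\]
\end{proof}

Note that the label and either one of the two messages determine the other message, since the label includes their sum.

\paragraph{The cells.}
Let $\lambda_j$ and $\Lambda_j$ be given by Proposition~\ref{prop:behrend} for the length $L_j$. The cells are indexed by the tuples $\ell=(\ell_1,\dots,\ell_R)\in\Lambda_1\times\dots\times\Lambda_R$, in lexicographic order. Their number is as claimed in the lemma.

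Given $u$ and $\ell$, Alice \emph{decodes} a transcript round by round. In round $j$, she computes her message $\varphi_j$ from $u$ and the previously decoded $\psi_1,\dots,\psi_{j-1}$. She then sets $\psi_j$ to be the unique string such that $\lambda_j(\varphi_j,\psi_j)=\ell_j$. If there is no such string, the decoding fails.

We let $U_\ell$ be the set of inputs $u$ for which the decoding succeeds, and we let $\alpha_\ell(u)$ be Alice's output on the decoded messages. We define $V_\ell$ and $\beta_\ell$ symmetrically, using Bob's side of the protocol. The first condition of Definition~\ref{def:list} holds because the first condition of Definition~\ref{def:protocol} holds for arbitrary received messages.

\paragraph{The first cell of a pair.}
Fix $u\subseteq v$. Let $(\varphi_j^*,\psi_j^*)_{j\in[R]}$ be the true transcript on $(u,v)$, and let $\ell_j^*=\lambda_j(\varphi_j^*,\psi_j^*)$. In cell $\ell^*$, both players decode the true transcript, by induction on the rounds. Hence, $(u,v)$ belongs to this cell, and $\alpha_{\ell^*}(u)=\beta_{\ell^*}(v)$.

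It remains to show that $\ell^*<\ell$ for every other cell $\ell$ that contains $(u,v)$. Let $j$ be the first index such that $\ell_j\ne\ell_j^*$. In cell $\ell$, both players decode the true messages of the first $j-1$ rounds. Thus, in round $j$ Alice computes $\varphi_j^*$ and Bob computes $\psi_j^*$. Since both decodings succeed, there are strings $\varphi$ and $\psi$ such that
\[
\lambda_j(\varphi_j^*,\psi)=\lambda_j(\varphi,\psi_j^*)=\ell_j.
\]
These two pairs are distinct. Otherwise, both would be equal to $(\varphi_j^*,\psi_j^*)$, whose label is $\ell_j^*\ne\ell_j$. Proposition~\ref{prop:behrend} now gives $\ell_j^*=\lambda_j(\varphi_j^*,\psi_j^*)<\ell_j$, and hence $\ell^*<\ell$.\qed

\subsection{Proof of Lemma~\ref{lem:circuit}}\label{sec:circuit}

We write an input as $w=(w_1,\dots,w_m)$ with $w_t\in\B^b$, and denote its bits by $w_{t,i}$. The construction below depends only on the sandwich list. For the analysis, fix a monotone function $f$ and a monotone extension $F$ of $f$, and let the oracle gates compute $F$.

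A \emph{name} is a sequence $k=(k_1,\dots,k_p)\in[M]^p$ with $0\le p\le m$, and it is \emph{full} if $p=m$. We associate with $k$ the sets
\begin{align*}
X_k&=\{x\in f^{-1}(1):x_t\in U_{k_t}\text{ for all }t\le p\},\\
Y_k&=\{y\in f^{-1}(0):y_t\in V_{k_t}\text{ for all }t\le p\}.
\end{align*}
For every name $k$, we construct a node $N_k$ that is \emph{correct}, meaning that it outputs $1$ on $X_k$ and $0$ on $Y_k$. The node of the empty name then computes $f$, and it will be the output of the circuit.

\subsubsection{Testing a block}

Let $t\in[m]$, let $u\in\B^b$, and let $(G_v)_{v\in\cV}$ be nodes indexed by a set $\cV\subseteq\B^b$. Define
\[
\Test_t\bigl(u,(G_v)_{v\in\cV}\bigr)=\bigwedge_{i\in u}w_{t,i}\ \wedge\ \bigwedge_{v\in\cV}\Bigl(G_v\vee\bigvee_{i\notin v}w_{t,i}\Bigr).
\]
This sub-circuit has $O(b\cdot2^b)$ gates. It has the following properties on every input $w$:
\begin{itemize}
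\item[(T1)] It outputs $1$ if $w_t=u$ and all the nodes $G_v$ output $1$.
\item[(T2)] It outputs $0$ if $u\not\subseteq w_t$. It also outputs $0$ if $w_t\in\cV$ and $G_{w_t}$ outputs $0$.
\end{itemize}

\subsubsection{Full names}

We construct the nodes of the full names in lexicographic order. Fix a full name $k$, and assume that all smaller full names have correct nodes. Let $k[t\leftarrow c]$ denote the name that is obtained by replacing $k_t$ with $c$.

For every $t\in[m]$ and $u\in U_{k_t}$, consider the set
\[
\cV_{t,u}=\{v\in V_{k_t}:u\subseteq v\text{ and }\alpha_{k_t}(u)\ne\beta_{k_t}(v)\}.
\]
If $v\in\cV_{t,u}$, then cell $k_t$ contains $(u,v)$, but the two proposals disagree. By Definition~\ref{def:list}, this means that $\first(u,v)<k_t$. The node of $k[t\leftarrow\first(u,v)]$ has therefore been constructed already, and we may define
\[
E_{t,u}=\Test_t\Bigl(u,\bigl(N_{k[t\leftarrow\first(u,v)]}\bigr)_{v\in\cV_{t,u}}\Bigr).
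\]

\begin{claim}\label{clm:E}
If $x\in X_k$ and $x_t=u$, then $E_{t,u}(x)=1$. If $y\in Y_k$ and $\alpha_{k_t}(u)\ne\beta_{k_t}(y_t)$, then $E_{t,u}(y)=0$.
\end{claim}

\begin{proof}
For the first part, let $v\in\cV_{t,u}$. Since $x_t=u\in U_{\first(u,v)}$, we have $x\in X_{k[t\leftarrow\first(u,v)]}$. Hence, all the nodes in the test output $1$ on $x$, and (T1) applies.

For the second part, if $u\not\subseteq y_t$ then (T2) applies immediately. Otherwise, $y_t\in\cV_{t,u}$. Since $y_t\in V_{\first(u,y_t)}$, we have $y\in Y_{k[t\leftarrow\first(u,y_t)]}$. The corresponding node outputs $0$ on $y$, and (T2) applies again.
\end{proof}

We use these nodes to compute the dual-rail encoding of the proposed sandwich. For $t\in[m]$ and $i\in[b]$, let
\[
P_{t,i}=\bigvee_{u\in U_{k_t}:\ i\in\alpha_{k_t}(u)}E_{t,u},
\qquad
Q_{t,i}=\bigvee_{u\in U_{k_t}:\ i\notin\alpha_{k_t}(u)}E_{t,u}.
\]
We define $N_k$ to be an oracle gate whose input is $(P,Q)$.

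\begin{claim}
The node $N_k$ is correct.
\end{claim}

\begin{proof}
Let $x\in X_k$, and let $z$ be the string with blocks $z_t=\alpha_{k_t}(x_t)$. Then $x\subseteq z$, so $f(z)=1$. By Claim~\ref{clm:E}, $E_{t,x_t}(x)=1$ for every $t$, and therefore $(P,Q)\ge\dr z$ on input $x$. It follows that $N_k(x)\ge F(\dr z)=1$.

Let $y\in Y_k$, and let $z$ be the string with blocks $z_t=\beta_{k_t}(y_t)$. Then $z\subseteq y$, so $f(z)=0$. By Claim~\ref{clm:E}, $E_{t,u}(y)=1$ is possible only if $\alpha_{k_t}(u)=z_t$, and therefore $(P,Q)\le\dr z$ on input $y$. It follows that $N_k(y)\le F(\dr z)=0$.
\end{proof}

\subsubsection{Shorter names}

We handle the remaining names by decreasing length. Let $k$ be a name of length $t-1<m$, and let $k\circ c$ denote its extension by $c$. Define
\[
N_k=\bigvee_{u\in\B^b}\Test_t\Bigl(u,\bigl(N_{k\circ\first(u,v)}\bigr)_{v\supseteq u}\Bigr).
\]
Let $x\in X_k$ and $u=x_t$. Then $x\in X_{k\circ\first(u,v)}$ for every $v\supseteq u$, so the test of $u$ outputs $1$ by (T1). Now let $y\in Y_k$. For every $u$, either $u\not\subseteq y_t$ or $y\in Y_{k\circ\first(u,y_t)}$, so all the tests output $0$ by (T2). Hence, $N_k$ is correct.

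Finally, we bound the size. Each of the $M^m$ full names uses at most $m\cdot2^b$ tests, $O(mb\cdot2^b)$ gates for $P$ and $Q$, and one oracle gate. Each of the at most $m\cdot M^m$ shorter names uses $2^b$ tests and their OR. The total is $O(mb\cdot4^b\cdot M^m)$, as required.\qed

\section{Applications of the simulation theorem}\label{sec:applications}

In this section, we derive our upper bounds by implementing the oracle gates in three different ways. Throughout, $\Gamma$ is the simulation of Theorem~\ref{thm:simulation}.

\subsection{Monotone Boolean circuits}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Replace every oracle gate of $\Gamma$ with the monotone circuit of Fact~\ref{fact:dual-rail}. The resulting circuit is monotone and computes $f$, and the size grows by a factor of $O(\Cs(f))$.
\end{proof}

\subsection{Monotone real circuits}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
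AND and OR are monotone real gates. It therefore suffices to compute some monotone extension of $f$ with $O(n)$ monotone real gates, which we do following Rosenbloom~\cite{Ros97}.

For $P\in\B^n$, let $\num(P)=\sum_i2^{i-1}P_i$. This number can be computed with $n-1$ monotone real gates. Define $G:\mathbb{R}^2\to\B$ by letting $G(p,q)=1$ if and only if there is $z\in f^{-1}(1)$ with $p\ge\num(z)$ and $q\ge\num(\bar z)$. The function $G$ is non-decreasing, so it is a legal gate, and $F(P,Q)=G(\num(P),\num(Q))$ is monotone.

For every $z$ we have $\num(z)+\num(\bar z)=2^n-1$. Hence, the inequalities $\num(z')\ge\num(z)$ and $\num(\bar z')\ge\num(\bar z)$ hold together only if $z'=z$. It follows that $F(\dr{z'})=f(z')$ for every $z'$, as required.
\end{proof}

\subsection{Computational secret sharing}

A secret-sharing scheme for $f$ maps a secret bit to $n$ shares, such that every $x\in f^{-1}(1)$ can recover the secret from the shares in $x$. We say that a function is \emph{subexponentially one-way} if it is computable in polynomial time, and for some $\delta>0$, circuits of size $2^{\kappa^\delta}$ invert it on inputs of length $\kappa$ with probability at most $2^{-\kappa^\delta}$, for all large $\kappa$.

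\begin{theorem}\label{thm:ss}
Assume that there is a subexponentially one-way function, and let $c$ be a constant. For every sufficiently large $n$, every non-constant monotone $f:\B^n\to\B$ has a secret-sharing scheme of total size $(3/2)^{n/2}\cdot2^{O(n^{2/3})}$ with the following property. For every $y\in f^{-1}(0)$, circuits of size $2^{cn}$ that are given the shares in $y$ distinguish the two secrets with advantage at most $2^{-cn}$.
\end{theorem}

We use two known tools. The first is a pseudorandom generator. Under our assumption, for every constant $c'$ there is a generator $G$ with seed length $\kappa=n^{O(1)}$ and output length $4^n$ that fools circuits of size $2^{c'n}$ with advantage $2^{-c'n}$. It is computable in time $4^n\cdot n^{O(1)}$~\cite{GGM86,HILL99}. The second tool is the following theorem of Ball, Podolskii, and Prior.

\begin{theorem}[\cite{BPP26}]\label{thm:psm}
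For every $g:\B^N\to\B$, there are a random variable $\rho$ and encoders $e_1,\dots,e_N$ such that the tuple $(e_1(a_1,\rho),\dots,e_N(a_N,\rho))$ determines $g(a)$, and its distribution depends only on $g(a)$. The tuple has length $N^{O(\log N)}$, and can be computed from the truth table of $g$ in time $2^{O(N)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
We apply Yao's scheme for monotone circuits (see~\cite{VNSRK03}) to $\Gamma$. We first explain how a gate splits a string into pieces, one for each incoming wire. An OR gate copies the string, and an AND gate splits it into two random strings whose XOR is the string.

An oracle gate splits each bit $\sigma$ separately, using Theorem~\ref{thm:psm} for $g(z,\sigma)=f(z)\wedge\sigma$. The wire that represents $z_i=a$ gets $e_i(a,\rho)$, and $e_{n+1}(\sigma,\rho)$ is published. A set of wires $I$ determines $\sigma$ if $I\ge\dr z$ for some $z\in f^{-1}(1)$. Its pieces and the published value are jointly independent of $\sigma$ if $I\le\dr z$ for some $z\in f^{-1}(0)$.

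The dealer picks an independent random key $K_g\in\B^\kappa$ for every node $g$. Party $i$ gets the key of the $i$-th input, and the key of the constant $1$ is published. Every gate splits its key as above. The piece of a wire that leaves a node $g$ is XORed with a fresh segment of $G(K_g)$ and is published. The secret is XORed with a fresh bit of $G(K_{\mathrm{out}})$ and is published as well. The public information is appended to every share, so the total size is that of $\Gamma$ times $n^{O(\log n)}$.

For correctness, let $x\in f^{-1}(1)$, and let $F$ be the minimal extension of $f$. By induction, $x$ recovers the key of every node that outputs $1$ in $\Gamma^F(x)$. This includes the output node.

For privacy, let $y\in f^{-1}(0)$, and let $F$ be the maximal extension of $f$. Let $g_1,\dots,g_T$ be the nodes that output $0$ in $\Gamma^F(y)$, in topological order. They include the output node. In the $j$-th hybrid, we replace $G(K_{g_1}),\dots,G(K_{g_j})$ with uniform strings.

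Consider hybrid $j-1$. If $g_j$ is a gate, then the pieces of $K_{g_j}$ on wires of value $0$ are masked by uniform strings, and the remaining pieces and the gate's published values are jointly independent of $K_{g_j}$. If $g_j$ is an input or a constant, then its key is not given to $y$. In both cases, the view of $y$ depends on $K_{g_j}$ only through $G(K_{g_j})$. A distinguisher of size $2^{cn}$ between hybrids $j-1$ and $j$ thus yields a distinguisher for $G$ of size $2^{cn}+2^{O(n)}$ with the same advantage.

In the last hybrid, the secret is masked by a uniform bit. Hence, for a sufficiently large constant $c'$, the total advantage is at most $2T\cdot2^{-c'n}\le2^{-cn}$.
\end{proof}

\section{Lower bounds for simulations}\label{sec:limits}

In this section we prove Theorem~\ref{thm:limits}. Both parts rely on the next lemma, which says that every simulation must find sandwiches.

\begin{lemma}\label{lem:witness}
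Let $\Gamma$ be a simulation on $n$ variables. Every oracle gate $g$ can be assigned maps $I_g,J_g:\B^n\to\B^{2n}$ such that the following holds. For all $x\subseteq y$, there are an oracle gate $g$ and a set $z$ with
\[
x\subseteq z\subseteq y\qquad\text{and}\qquad I_g(x)=J_g(y)=\dr z.
\]
If $\Gamma$ is non-adaptive, then $I_g=J_g$, and this map is monotone.
\end{lemma}

\begin{proof}
Let $F_x$ be the minimal extension of the function that accepts exactly the supersets of $x$. Let $F^y$ be the maximal extension of the function that rejects exactly the subsets of $y$. We define $I_g(x)$ to be the input of $g$ in the computation $\Gamma^{F_x}(x)$, and $J_g(y)$ to be the input of $g$ in the computation $\Gamma^{F^y}(y)$. If $\Gamma$ is non-adaptive, then the input of $g$ does not depend on the oracle, which proves the last statement.

Let $x\subseteq y$. The first computation outputs $1$ and the second outputs $0$. Let $g$ be the first node, in topological order, that has value $1$ in the first computation and value $0$ in the second. This node is neither a constant nor an input, since $x\subseteq y$. It is not an AND or an OR gate, since no earlier node has a larger value in the first computation than in the second. Hence, $g$ is an oracle gate, and $I_g(x)\le J_g(y)$.

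Since $F_x(I_g(x))=1$ and $F^y(J_g(y))=0$, there are sets $z\supseteq x$ and $z'\subseteq y$ such that
\[
\dr z\le I_g(x)\le J_g(y)\le\dr{z'}.
\]
This forces $z=z'$, and so all three inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Let $s$ be the number of oracle gates. For every pair $x\subseteq y$, fix $g$ and $z$ as in Lemma~\ref{lem:witness}.

Suppose first that $\Gamma$ is non-adaptive. We count pairs in a way that resembles the bound of Kaibel and Weltge for unique disjointness~\cite{KW15}. Map $(x,y)$ to $(g,w)$, where $w=x\cup(y\setminus z)$. Since $x\subseteq w\subseteq y$ and $I_g=J_g$ is monotone, we have $I_g(w)=\dr z$. Thus, $(g,w)$ determines $z$, and then it determines $x=w\cap z$ and $y=w\cup z$. The map is therefore injective. There are $3^n$ pairs, so $s\cdot2^n\ge3^n$.

We turn to general simulations. Let $n=6r$, and consider the $\binom{6r}{2r}\binom{4r}{2r}$ pairs $x\subseteq y$ with $|x|=2r$ and $|y|=4r$. We bound the number of such pairs that are assigned to a fixed gate $g$:
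\begin{itemize}
\item Suppose that $|z|\ge3r$. The set $x$ determines $z$ through $I_g$, and $\bar y$ is a subset of size $2r$ of $\bar z$. Hence, there are at most $\binom{6r}{2r}\binom{3r}{r}$ such pairs.
\item Suppose that $|z|<3r$. The set $y$ determines $z$ through $J_g$, and $x$ is a subset of size $2r$ of $z$. This gives the same bound.
\end{itemize}
Using~\eqref{eq:binomial}, we conclude that
\[
s\ge\frac{\binom{4r}{2r}}{2\binom{3r}{r}}\ge\frac{16^r}{2\cdot(4r+1)\cdot(27/4)^r}=\frac{(64/27)^r}{8r+2}\ge\frac{(2/\sqrt3)^n}{2n}.\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

The most immediate question is to find the optimal size of a simulation. Our bounds place the base of the exponent between $2/\sqrt3$ and $\sqrt{3/2}$. By Lemma~\ref{lem:circuit}, the upper bound would be improved by any construction of sandwich lists on $\B^b$ of size $(\sqrt{3/2}-\varepsilon)^b$.

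Another question is whether the square root can be obtained for formulas. Our repairs reuse earlier gates many times, so unfolding the circuit does not give a small formula. Does every monotone function have a monotone real \emph{formula} of size $(3/2-\varepsilon)^n$? The same reuse is the reason that Theorem~\ref{thm:ss} needs one-way functions. Can its share size be achieved with unconditional security?

Finally, a simulation is oblivious to the function that it computes. It has to treat every pair $x\subseteq y$, although for a given function, no accepted $x$ is contained in a rejected $y$. Can a construction that exploits this fact go below the bound of Theorem~\ref{thm:limits}?

\end{document}
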